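\documentclass[aps,pra,amsmath,amssymb]{revtex4}
\begin{document}
\title{\textbf{Complete Pinning of Hidden Vortices in a Bose-Einstein Condensate}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We analyse the Gross-Pitaevskii ground states of a condensate in a rotating double-well trap with a deep co-rotating optical lattice. Earlier simulations found two types of hidden vortices and pinned only one of them. We prove that, once the lattice strength $V_1$ is large enough, every vortex in any fixed region lies within $O(V_1^{-1/2})$ of a lattice site, whatever its type. This holds at fillings $f<3/2$ for the triangular lattice and $f\le 1/5$ for the square lattice. We also prove the Feynman rule with an explicit error. For the triangular lattice of the earlier simulations it forces each site to hold one or two quanta of circulation. For a barrier that remains empty of atoms, we give an explicit sufficient condition for pinning by a flat-topped site.
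\end{abstract}
\maketitle

A rotating Bose-Einstein condensate (BEC) carries its circulation in quantized vortices, and a co-rotating optical lattice can hold these vortices at its maxima. Such pinning has been studied by variational and numerical methods \cite{Reijnders,Pu,Sato} and seen in experiment \cite{Tung}. Vortices have also been nucleated in deep lattices \cite{Williams}, which are usually described by a frustrated XY model \cite{Polini,Kasamatsu}. That model assigns a circulation to each plaquette, but it does not say where in the plaquette the wave function vanishes.

This question matters most for hidden vortices, the phase singularities without a visible core that Wen, Xiong and Wu identified in the barrier of a rotating double well \cite{Wen}. Mithun, Porsezian and Dey \cite{Mithun} found numerically a second type, away from the central line of the barrier. They reported that only this type is pinned, at a lattice strength $V_1=100$. Later work on hidden vortices has remained numerical \cite{Bhat}. Rigorous pinning theorems exist in Ginzburg-Landau theory, but they treat small cores on a background of positive density \cite{Pinning} or the circulation around holes \cite{Berlyand}. For the low-density region of a BEC, it is known that vortices are absent at slow rotation \cite{AJR} and infinite in number in the lowest Landau level \cite{ABN}. The recent crystallization theorem of Ref.~\cite{DiFratta} concerns bulk vortices without a lattice potential. To our knowledge, the pinning of hidden vortices has not been proved.

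In this paper we prove that a deep lattice pins all of them, for the equation of Ref.~\cite{Mithun} and with no ansatz for the ground state. The density around a hidden vortex is exponentially small, so an energy expansion does not locate it. We instead write the wave function as a sum of waves tunnelling out of the lattice minima. Minimality of the energy limits the phase difference of neighbouring minima, and symmetry limits the phase that rotation adds on the way. Together these bounds prevent the waves from cancelling except at a lattice site. The tunnelling distance and the interaction matrix used below come from linear semiclassical theory \cite{Simon,Helffer}, and the use of a diffusion to study tunnelling goes back to Ref.~\cite{Jona}. A tight-binding reduction for linear magnetic operators is given in Ref.~\cite{Shapiro}.

In the units of Ref.~\cite{Mithun}, a ground state minimizes
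\begin{equation}
E[\psi]=\int \tfrac12|D\psi|^2+(V+V_1U)|\psi|^2+\tfrac p2|\psi|^4,\qquad \int|\psi|^2=1 .
\end{equation}
Here $p>0$, $D=\nabla-iA$, $A=\Omega(-y,x)$, $0<\Omega<\min(1,\lambda)$, and
\[
V=\tfrac12(x^2+\lambda^2y^2)+V_0e^{-x^2/2\sigma^2}-\tfrac12\Omega^2|r|^2,\qquad V_0\ge0 .
\]
It solves the Gross-Pitaevskii equation (GPE) $H\psi=\mu\psi$ with $H=-\frac12D^2+V+V_1U+p|\psi|^2$. We use only that $V$ is smooth and $c|r|^2\le V\le C(1+|r|^2)$, so the triple well is covered too. The letters $c,C$ denote positive constants independent of $V_1$.

The \emph{sites} form a triangular (TOL) or square (SOL) lattice of constant $a$. They are the corners of closed triangular or square \emph{cells} $\mathcal C_j$, whose centres $w_j$ we call \emph{wells}. A \emph{bond} joins the wells of two cells with a common side. The bonds form a honeycomb or square network with one site in each plaquette. The filling is $f=\sqrt3\,\Omega a^2/2\pi$ for the TOL and $f=\Omega a^2/\pi$ for the SOL.

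We assume that $U\ge0$ is smooth, has all the symmetries of the lattice, and vanishes exactly at the wells, with nondegenerate Hessian. The usual sinusoidal lattices qualify. So does the Gaussian lattice $\sum_s e^{-|r-s|^2/\xi^2}$ with $\xi<a/2$, after its minimum is subtracted. For the TOL the location of the minima follows from Ref.~\cite{Heat}, and for the SOL the sum factorizes. The Hessian at a well is isotropic, and it is positive because each Gaussian is strictly subharmonic there. Our main result is the following.

\emph{Fix all parameters except $V_1$, with $f<3/2$ for the TOL or $f\le1/5$ for the SOL. For every $R$ there are constants $V_*$ and $C_*$ such that, for $V_1>V_*$, every ground state has two properties in the disc $|r|\le R$.}

\emph{(A) It has no zero on any bond. Its winding number $N$ around a simple loop of $\ell$ bonds enclosing an area $\mathcal A$ obeys}
\begin{equation}\label{feyn}
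|N-\Omega\mathcal A/\pi|\le 0.199\,\ell\quad\text{(TOL)},\qquad |N-\Omega\mathcal A/\pi|\le 0.45\,\ell\quad\text{(SOL)}.
\end{equation}

\emph{(B) Each of its zeros lies within $C_*V_1^{-1/2}$ of a site.}

Put $\kappa=\sqrt{2V_1}$. It suffices to take an arbitrary sequence of ground states with $\kappa\to\infty$ and to rule out a violation along a subsequence, so we pass to subsequences freely. We write $\theta(r,r')=\Omega\,r\times r'$ for the integral of $A$ along the segment from $r$ to $r'$.

We begin with the geometry of tunnelling. The mirror lines of the lattice cut the plane into triangular \emph{chambers}, whose vertices are a site, a well and the midpoint of a bond. A \emph{sector} is the triangle spanned by a site and one of the bonds around it, and it consists of two chambers. The flux of $\nabla\times A=2\Omega$ is $2\pi f$ through a plaquette, $\beta$ through a sector and $\beta/2$ through a chamber, where
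\[
\beta=\pi f/3<\pi/2\quad\text{(TOL)},\qquad \beta=\pi f/2\le\pi/10\quad\text{(SOL)}.
\]
Let $d_k(r)$ be the distance from $r$ to $w_k$ in the Agmon metric $\sqrt U\,|dr|$. Away from the wells, a minimal path is a smooth geodesic, and so is a mirror line. Three facts follow.

(i) Suppose a minimal path has no well in its interior, and a mirror does not strictly separate its ends. Then the path either runs along the mirror or meets it at most at its ends. Otherwise it would cross the mirror transversally, and folding it to one side would give a minimal path with a corner.

(ii) The wells nearest to $r$ are those whose cells contain $r$. These wells are equidistant from $r$ by symmetry. If $r\notin\mathcal C_k$, the line of a side of $\mathcal C_k$ separates $r$ from $w_k$. Were $w_k$ nearest, we could reflect the part of a minimal path beyond that line and round the corner, reaching another well at smaller cost.

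(iii) The least distance $d_0$ between two wells is attained exactly by the ends of a bond. Indeed, both wells are nearest to the midpoint of the minimal path, so their cells meet there. If they met only at a site, the first half of the path would have minimal continuations to all the other wells around that site. This is impossible, since a geodesic has only one continuation.

By (i), a minimal path from $r$ to a nearest well lies in one of at most two adjacent chambers. A minimal path between the ends of a bond lies in a sector. Distinct minimal paths with the same ends meet only there and bound a simple loop. Hence, for minimal paths $\gamma,\gamma'$ from $r$ to nearest wells $w_j,w_k$, Stokes' theorem gives
\begin{equation}\label{flux}
\Big|\int_{\gamma'}A-\int_\gamma A-\theta(w_j,w_k)\Big|\le\beta\qquad\text{if $j=k$ or $r$ is not a site.}
\end{equation}
For $j\ne k$ the loop is closed by the bond. It is a simple loop in one sector, or two loops in one chamber each when $r$ lies on the bond.

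We next estimate the size of the ground state. Let $g>0$ be the periodic ground state of $-\frac12\nabla^2+V_1U$, with energy $e_0$ and $\int_{\mathcal C_j}g^2=1$. It has the symmetries of $U$. If $U\simeq\omega^2|r-w_j|^2$ near a well, the harmonic approximation \cite{Simon} states that
\[
e_0/\kappa\to\omega,\qquad \kappa^{-1/2}g(w_j+z/\sqrt\kappa)\to G(z)=\sqrt{\omega/\pi}\,e^{-\omega|z|^2/2}.
\]
In the cell, the rescaled function and its gradient are bounded by $Ce^{-|z|}$. Let $g_j$ be $ge^{i\theta(w_j,r)}$ times a fixed cutoff supported in $\mathcal C_j$ and equal to one near $w_j$. The phase factor replaces $A(r)$ by $A(r-w_j)$, so
\begin{equation}\label{quasi}
\|(-\tfrac12D^2+V_1U-e_0)g_j\|_2\le C .
\end{equation}
An equal superposition of the $n$ functions $g_j$ closest to the origin has energy at most $e_0+C(n+\kappa/n)$. Take $n\sim\kappa^{1/2}$ and put $\nu=\mu-e_0$. The diamagnetic inequality then gives
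\begin{equation}\label{nu}
\int V|\psi|^2+p|\psi|^4\le\nu\le2(E[\psi]-e_0)\le C\kappa^{1/2}.
\end{equation}
Moreover $\nu\to\infty$. Otherwise, by Eq.~(\ref{nu}), the mass could neither escape to infinity nor concentrate at the wells, whereas $\int U|\psi|^2\le E[\psi]/V_1\to0$.

Kato's inequality gives $-\nabla^2|\psi|\le C\kappa|\psi|$. The local maximum estimate on discs of radius $\kappa^{-1/2}$ therefore yields $|\psi|^4\le C\kappa\int|\psi|^4\le C\kappa^{3/2}$. Thus $W=V+p|\psi|^2-\nu$ is at least $-C\kappa^{1/2}$ everywhere and is $O(\kappa^{3/4})$ on bounded sets.

Minimality will be used in the following form. Let $Q(\tilde\psi)=\langle\tilde\psi,(H-\mu)\tilde\psi\rangle$, with $H$ built from $\psi$, and let $\delta\rho=|\tilde\psi|^2-|\psi|^2$. A normalized $\tilde\psi$ satisfies $0\le E[\tilde\psi]-E[\psi]=Q(\tilde\psi)+\frac p2\|\delta\rho\|_2^2$. Normalizing a general $\tilde\psi$ and using Eq.~(\ref{nu}), we get
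\begin{equation}\label{min}
Q(\tilde\psi)=Q(\tilde\psi-\psi)\ge-C\big(\|\delta\rho\|_2^2+\kappa^{1/2}\|\delta\rho\|_1^2\big)\qquad\text{if }\|\delta\rho\|_1\le\tfrac12 .
\end{equation}

We now split $\psi$ into the waves emitted by the wells. Let $\Lambda_k=\kappa\Lambda(\sqrt\kappa\,(r-w_k))$, where $\Lambda\ge0$ is a fixed smooth radial bump, and let the disc $B_k$ be the support of $\Lambda_k$. Choose the bump so high and wide that
\[
q=V_1U-e_0+\sum_k\Lambda_k\quad\text{satisfies}\quad c\le\frac{q}{\kappa+\kappa^2\varrho^2}\le C,
\]
where $\varrho$ is the Euclidean distance to the set of wells. Then $q+W\ge q/2$. The equations for $\psi$ and $g$ give exactly $\psi=\sum_k\psi_k$ and $g=\sum_kh_k$, where
\[
\psi_k=(-\tfrac12D^2+q+W)^{-1}\Lambda_k\psi,\qquad h_k=(-\tfrac12\nabla^2+q)^{-1}\Lambda_kg>0 .
\]

To bound these waves, take the distance from $w_k$ in the metric $(\sqrt U-\epsilon)_+|dr|$ and mollify it to a function $d^\epsilon$ with $|\nabla d^\epsilon|\le(\sqrt U-\epsilon/2)_+$. For large $\kappa$, $e^{-\kappa d^\epsilon}$ is a supersolution for both potentials $q$ and $q+W$. Indeed, it is locally constant where $\sqrt U<\epsilon/2$, and elsewhere $U-|\nabla d^\epsilon|^2\ge\epsilon^2/4$. Also $d^\epsilon$ grows linearly, and it tends to $d_k$ locally uniformly as $\epsilon\to0$. Kato's inequality and the maximum principle give, uniformly in $k$,
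\begin{equation}\label{tail}
|\psi_k|,\,h_k\le e^{-\kappa d_k+o(\kappa)}\ \text{ for bounded } r-w_k,\qquad |\psi_k|,\,h_k\le e^{\kappa(C-c|r-w_k|)}\ \text{ everywhere}.
\end{equation}
In particular $\psi-\psi_k$ and $g-h_k$ are exponentially small in $\mathcal C_k$. We also have
\begin{equation}\label{harn}
|\nabla\ln h_k|\le C\sqrt q,\qquad v_k:=\kappa^{-1}\ln h_k\to-d_k\ \text{ locally uniformly}.
\end{equation}
The first statement follows from Harnack's inequality and the gradient estimate on discs of radius $q^{-1/2}$. For the second, the $v_k$ are uniformly Lipschitz and solve $\kappa^{-1}\nabla^2v_k+|\nabla v_k|^2=U+O(1/\kappa)$. Any limit $v$ therefore has $|\nabla v|^2\le U$ and $v(w_k)=0$, so $v\ge-d_k$. Equation (\ref{tail}) gives the opposite inequality.

All the wells in a bounded region are equally populated in the limit. Precisely, for each fixed $j$ and $u_j=\psi(w_j)/g(w_j)$, we claim that
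\begin{equation}\label{occ}
\psi=u_jg\,(1+o(1))\ \text{ on }B_j,\qquad |u_j|=m(1+o(1)),\qquad m^2=\frac{\nu}{p\kappa\int G^4}.
\end{equation}
Let $m_j=\max_{B_j}|\psi|$. Since $q+W\ge c\kappa$, the maximum principle for $\psi_j$ gives $|\psi|\le Cm_je^{-c\sqrt\kappa|r-w_j|}+e^{-c\kappa}$ in $\mathcal C_j$. Suppose that $m_j\le1/\kappa$, and take $\tilde\psi=\psi+g_j/\kappa$ in Eq.~(\ref{min}). By Eq.~(\ref{quasi}) the left side is $-\kappa^{-2}(\nu+O(1))$, while the right side is $O(\kappa^{-3})$. This is impossible, so $m_j>1/\kappa$.

Because $W=o(\kappa)$, elliptic estimates now show that $\psi(w_j+z/\sqrt\kappa)/m_j$ converges to a nonzero decaying solution of $(-\frac12\nabla^2+\frac12\omega^2|z|^2-\omega)\Psi=0$. This solution is a multiple of $G$, which proves the first claim. Pairing the GPE with $g_j$, and using Eq.~(\ref{quasi}) and dominated convergence, gives
\[
p\kappa|u_j|^2\Big(\int G^4+o(1)\Big)=\nu(1+o(1))+O(1).
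\]
Since $\nu\to\infty$, this proves the second claim.

We turn to the phase of $\psi_k$ at points with $|r-w_k|\le2a$. Put $S=-\ln h_k$ and start the diffusion $dX=-\nabla S\,dt+d\mathcal B$ at $r$, where $\mathcal B$ is Brownian motion. Stop it at the time $\tau$ when it reaches $B_k$ or leaves a large disc $\mathcal D$ centred at $w_k$. Outside $B_k$ the ratio $u=\psi_k/h_k$ solves $\frac12D^2u-\nabla S\cdot Du=Wu$. The Feynman-Kac-It\^o formula \cite{SimonBook} gives
\begin{equation}\label{fk}
u(r)=\mathbb E\Big[\exp\Big(-\int_0^\tau W\,dt-i\int_0^\tau A\cdot dX\Big)u(X_\tau)\Big].
\end{equation}
By the maximum principle, the probability of leaving $\mathcal D$ is at most $\max_{\partial\mathcal D}h_k/h_k(r)$, and the contribution of this event to Eq.~(\ref{fk}) is at most $\max_{\partial\mathcal D}|\psi_k|/h_k(r)$. By Eqs.~(\ref{tail}) and (\ref{harn}) we can fix the radius of $\mathcal D$, the same for all $k$, so that both are below $e^{-\kappa}$.

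The generator $\mathcal L$ of the diffusion satisfies $\mathcal LS=-q-\frac12|\nabla S|^2$. Hence $\mathcal LF(S)\le-qF'(S)$ whenever $F''\le F'$. This applies to
\[
F'(S)=\sum_l\big[1+(S-S(w_l))^2\big]^{-\zeta/2},\qquad \zeta=1\text{ or }\tfrac12,
\]
where $l$ runs over the wells within distance $a$ of $\mathcal D$. For the well closest to the current point, Eq.~(\ref{harn}) gives $|S-S(w_l)|\le Cq/\kappa$, so $F'\ge c(\kappa/q)^\zeta$. Also $S=O(\kappa)$ on $\mathcal D$. For $\zeta=1$ we get $\mathcal LF\le-c\kappa$, and $F$ varies by $O(\ln\kappa)$. For $\zeta=\frac12$ we get $\mathcal LF\le-c\sqrt\kappa\,|\nabla S|$, and $F$ varies by $O(\sqrt\kappa)$. Dynkin's formula yields, for every starting point in $\mathcal D$,
\begin{equation}\label{time}
\mathbb E\tau\le C\kappa^{-1}\ln\kappa,\qquad \mathbb E\int_0^\tau|\nabla S|\,dt\le C .
\end{equation}
Khasminskii's lemma \cite{SimonBook} states that $\mathbb Ee^{M\tau}\le(1-M\sup\mathbb E\tau)^{-1}$ if $M\sup\mathbb E\tau<1$. With $M=C\kappa^{3/4}$, it shows that $W$ drops out of Eq.~(\ref{fk}). Using Eq.~(\ref{occ}), we find
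\begin{equation}\label{rep}
\psi_k(r)=u_kh_k(r)e^{i\theta(w_k,r)}\,[\Phi_k(r)+o(1)],\qquad \Phi_k=\mathbb Ee^{-i\alpha}.
\end{equation}
Here $\alpha=\int_0^\tau A\cdot dX+\theta(X_\tau,w_k)+\theta(w_k,r)$ is the flux through the loop obtained by closing the path with straight segments. Thus the family $\Phi_k$ is invariant under lattice translations and rotations, and is conjugated by reflections.

In the limit the diffusion follows minimal paths. Let its starting point tend to $r_\infty$, and put $Y=X-\mathcal B$. By Eq.~(\ref{time}), $Y$ has bounded mean length, and both $\sup|X-Y|$ and $\int A(X)\cdot dX-\int A(Y)\cdot dY$ tend to zero in probability. Since $\kappa\sqrt U|\nabla S|\le q+e_0+\frac12|\nabla S|^2$, Dynkin's formula for $S$ gives
\[
\mathbb E\int_0^\tau\sqrt U\,|\nabla S|\,dt\le\kappa^{-1}\big[S(r)-\mathbb ES(X_\tau)+e_0\mathbb E\tau\big]\to d_k(r_\infty).
\]
Up to an error vanishing in probability, the integral is the Agmon length of $Y$, which is at least $d_k(r_\infty)-o(1)$. It therefore tends to $d_k(r_\infty)$ in probability. Paths of bounded length in $\mathcal D$, taken up to parametrization, form a compact set. On this set $\int A$ is continuous and the Agmon length is lower semicontinuous. We conclude that
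\begin{equation}\label{law}
(X,\alpha)\to(\gamma,\alpha(\gamma))\ \text{ in law, where $\gamma$ is a random minimal path from $r_\infty$ to $w_k$.}
\end{equation}
Minimal paths need not be unique for this to hold.

We can now derive the XY model. On each oriented bond let
\[
\phi_{jk}=\lim\,[\arg u_k-\arg u_j-\theta(w_j,w_k)]\pmod{2\pi},\qquad |\phi_{jk}|\le\pi .
\]
For $j\ne k$ the matrix $M_{jk}=\langle\psi_j,(H-\mu)\psi_k\rangle$ equals
\[
M_{jk}=\langle\psi_j,\Lambda_k(\psi-\psi_k)\rangle-\sum_{l\ne k}\langle\psi_j,\Lambda_l\psi_k\rangle .
\]
By Eq.~(\ref{tail}) and (iii), only the term $l=j$ on a bond reaches the order $e^{-\kappa d_0+o(\kappa)}$. For fixed $j$, all the other terms, summed over $k$, are exponentially smaller. On a bond, Eqs.~(\ref{occ}) and (\ref{rep}) give
\[
M_{jk}=-J\,(e^{i\phi_{jk}}+o(1)),\qquad J=m^2\int\Lambda_j\,g\,h_k\Phi_k=e^{-\kappa d_0+o(\kappa)}.
\]
Here $J$ is the same on all bonds by symmetry, and it is real by reflection in the bond. It is positive and of the stated size because the limit paths lie in a sector, so that $\mathrm{Re}\,\Phi_k\ge\cos\beta-o(1)$ on $B_j$.

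Take $\tilde\psi=\sum_je^{i\chi_j}\psi_j$, with finitely many nonzero $\chi_j$. The GPE gives $\sum_kM_{jk}=0$, so $Q(\tilde\psi)=\sum_{j\ne k}(e^{i(\chi_k-\chi_j)}-1)M_{jk}$. The change of density contains only products $\bar\psi_j\psi_k$ with $j\ne k$. The right side of Eq.~(\ref{min}) is therefore $O(e^{-2\kappa d_0+o(\kappa)})=o(J)$. Writing $\delta_b=\chi_k-\chi_j$ for the bond $b=(j,k)$, we obtain
\begin{equation}\label{xy}
\sum_b\big[\cos\phi_b-\cos(\phi_b+t\delta_b)\big]\ge0\qquad\text{for all real }t .
\end{equation}

This inequality keeps every $\phi_b$ away from $\pi$. Fix a bond $b_0$ and orient it so that $\phi_{b_0}=\pi-\eta$ with $0\le\eta\le\pi$. Regard the bonds as unit resistors and apply a unit voltage across $b_0$. The resulting potential $\chi$ is a limit, in the norm $(\sum\delta_b^2)^{1/2}$, of finitely supported ones. The resistance between neighbours is $2/3$ on the honeycomb network and $1/2$ on the square network, and across the diagonal of a square it is $2/\pi$ \cite{Cserti}. Hence $\sum_b\delta_b^2$ is $3/2$ for the TOL and $2$ for the SOL.

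For the TOL, the first order of Eq.~(\ref{xy}) gives $\sum_b\delta_b\sin\phi_b=0$. Use this together with $\cos\phi-\cos(\phi+x)\le x\sin\phi+x^2/2$ on all bonds except $b_0$, and pass to the limit potential. The result is
\[
\cos(\eta-t)-\cos\eta-t\sin\eta+t^2/4\ge0\qquad\text{for all }t .
\]
Small $t$ excludes $\eta=0$. The choice $t=2\eta$ gives $\eta\ge2\sin\eta$, and so $\eta>1.895$.

For the SOL, the second order of Eq.~(\ref{xy}) gives $\sum_b\delta_b^2(1-\cos\phi_b)\le2$. There are two detours of three bonds around $b_0$. Along each, the voltage drops are $1-2/\pi$, $4/\pi-1$ and $1-2/\pi$, so that $\sum\delta_b^{-2}<28.6$. The phases along them add up to $\Theta=\phi_{b_0}\pm2\pi f$ modulo $2\pi$. Since $|\sin(\Theta/2)|\le\sum|\sin(\phi_b/2)|$, the Cauchy-Schwarz inequality shows that each detour contributes at least $(1-\cos\Theta)/28.6$. Therefore
\[
1-\cos\eta\ge0.069\,(1+\cos\eta\cos2\pi f).
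\]
For $f\le1/5$ this excludes $\eta\le\pi/10$, where the left side is below $0.049$. We have shown that
\begin{equation}\label{key}
|\phi_b|<1.247\ \text{(TOL)},\qquad|\phi_b|<0.9\pi\ \text{(SOL)},\qquad\text{and in both cases }\ |\phi_b|+\beta<\pi .
\end{equation}

The Feynman rule follows from these bounds. In the sum $\psi/g=\sum_k(h_k/g)(\psi_k/h_k)$ the weights $h_k/g$ are positive and add up to one. By Eqs.~(\ref{tail}) and (\ref{harn}), only the nearest wells keep any weight. Equations (\ref{rep}) and (\ref{law}) then show, for $r\to r_\infty$, that
\begin{equation}\label{avg}
\frac{\psi(r)}{m\,g(r)}\ \text{ tends to an average of the numbers }\ \Big(\lim\frac{u_k}{m}\Big)\exp\Big(-i\int_\gamma A\Big),
\end{equation}
where $\gamma$ runs over minimal paths from $r_\infty$ to its nearest wells $w_k$.

On a bond $(j,k)$, each such path encloses with the bond a flux of at most $\beta/2$. The limit values of $\psi e^{-i\theta(w_j,r)}/(u_jg)$ are thus averages of unit numbers with arguments within $\beta/2$ of $0$ or of $\phi_{jk}$. By Eq.~(\ref{key}) they lie in one open half-plane and stay away from the origin. The function equals $1$ at $w_j$ and tends to $e^{i\phi_{jk}}$ at $w_k$. Hence $\psi$ has no zero on the bond, and its phase increases there by $\theta(w_j,w_k)+\phi_{jk}+o(1)$. Summing around a loop gives
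\[
2\pi N=2\Omega\mathcal A+\sum_b\phi_b ,
\]
and Eq.~(\ref{key}) proves (A).

To prove pinning, suppose that (B) fails. Then there are zeros $r_\kappa\to r_\infty$ whose distance from the sites, multiplied by $\kappa$, tends to infinity. If $r_\infty$ is not a site, it has one nearest well or two joined by a bond. By Eqs.~(\ref{flux}) and (\ref{key}), the numbers in Eq.~(\ref{avg}) then lie on an arc shorter than $\pi$, and their average cannot vanish. So $r_\infty$ is a site $s$. We may assume that the direction of $r_\kappa-s$ converges to a unit vector $\hat e$.

We first show that only the cells lying in the direction $\hat e$ contribute. Let $\mathcal C_k$ have a corner at $s$, and let $\hat n$ be the inner normal of either of its sides at $s$. We claim that
\begin{equation}\label{slope}
\partial_{\hat n}v_k\ge c\quad\text{in a fixed neighbourhood of $s$, for large }\kappa .
\end{equation}
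Near $s$ we have $\kappa^{-1}\nabla^2v_k+|\nabla v_k|^2=U-2e_0/\kappa^2$. Differentiating twice shows that $P=\partial_{\hat n}^2v_k$ obeys
\[
\kappa^{-1}\nabla^2P+2\nabla v_k\cdot\nabla P+2P^2\le C .
\]
We follow Bernstein's method with a fixed cutoff $\varpi$ around $s$. At a negative minimum of $\varpi^2P$ we have $\nabla P=-2P\nabla\varpi/\varpi$ and $\varpi^2\nabla^2P\ge-C|P|$. Hence $(\varpi^2P)^2\le C+C\varpi^2|P|$ there, and $P\ge-C$ near $s$. It follows that
\[
\partial_{\hat n}v_k(r)\ge[v_k(r)-v_k(r-t\hat n)]/t-Ct
\]
for small $t>0$. By (i), every minimal path from $s$ to $w_k$ starts with a unit tangent $\hat\gamma$ satisfying $\hat\gamma\cdot\hat n>0$, and these tangents form a compact set. The first variation formula for the distance then gives $d_k(s-t\hat n)-d_k(s)\ge ct$. Fixing a small $t$ and using Eq.~(\ref{harn}) proves Eq.~(\ref{slope}).

If $\hat e$ points out of the closed corner of $\mathcal C_k$, then $r_\kappa$ lies beyond the line of one of the two sides, at a distance $l$ with $\kappa l\to\infty$. Let $r_\kappa^*$ be its mirror image in that line. Equation (\ref{slope}) gives
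\[
h_k(r_\kappa)\le e^{-2c\kappa l}h_k(r_\kappa^*)\le e^{-2c\kappa l}g(r_\kappa^*)=e^{-2c\kappa l}g(r_\kappa),
\]
so this well loses its weight. If a single well remains, Eq.~(\ref{flux}) again excludes a zero. Otherwise $\hat e$ points along the common side of two cells $\mathcal C_j$ and $\mathcal C_k$, and $r_\kappa$ eventually lies in the sector $T$ with vertices $s,w_j,w_k$.

In this last case a limit path to $w_k$ may lie outside $T$, across the mirror through $s$ and $w_k$. Let $X'$ be the path $X$ reflected in this mirror after its first contact with it, if there is one. By symmetry and the strong Markov property, $X'$ has the same law as $X$, so $\Phi_k=\frac12\mathbb E(e^{-i\alpha}+e^{-i\alpha'})$. The two paths coincide after folding, and at each time at least one of them is on the side of $T$. Their joint limit therefore consists either of one path in $T$ taken twice, or of two mirror images.

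Two mirror images have opposite fluxes and contribute the real number $\cos\alpha\ge\cos(\beta/2)>0$. This is the phase of the straight segment from $s$ to $w_k$, which also lies in $T$. The same argument applies to $w_j$. The limit in Eq.~(\ref{avg}) is thus a combination, with nonnegative weights of positive sum, of the phases of paths inside $T$. A path to $w_j$, a path to $w_k$ and the bond form a simple loop in $T$, so the bound of Eq.~(\ref{flux}) holds for them. By Eq.~(\ref{key}) these phases lie on an arc shorter than $\pi$, and the limit is not zero. This contradiction proves (B).

For the lattice constant $a=2.2$ of Ref.~\cite{Mithun}, the TOL has $f\approx1.334\,\Omega$, so every admissible rotation frequency is covered. At $\Omega=0.9$ we have $f>1.2$, and Eq.~(\ref{feyn}) for a single hexagon gives $|N-f|\le1.194$. Hence $N=1$ or $2$. Every site in the region, including those on or beside the central line of the barrier, then holds one or two quanta, and there are no other zeros. All these vortices are hidden, because by Eq.~(\ref{tail}) the density is exponentially small in a fixed neighbourhood of each site.

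In this limit $V_0$ is fixed, and Eq.~(\ref{occ}) shows that the deep lattice also populates the wells inside the barrier. For a barrier that stays empty we have a conditional result, valid for any stationary state at finite $V_1$. Let the lattice peak be flat on a disc of radius $r_0$ about a site $s$. On this disc write $V+V_{\rm lattice}+p|\psi|^2-\mu=K^2/2+W_1$, with a constant $K>0$ and $|W_1|\le M$. Use polar coordinates $(r,\vartheta)$ about $s$. Let $Z(\vartheta)$ be the value of $\psi e^{-i\theta(s,\cdot)}$ on the rim, rescaled so that $\max|Z|=1$.

\emph{Suppose that $|Z|\ge z_0>0$, that $|Z(\vartheta)-Z(\vartheta')|\le L|e^{i\vartheta}-e^{i\vartheta'}|$, and that}
\begin{equation}\label{crit}
2Mr_0/K+\Omega r_0\sqrt{r_0/K}\le z_0/2 .
\end{equation}
\emph{Then all zeros in the disc lie within $8L^2/(z_0^2K)$ of the site, and their total charge is the winding number of $Z$.}

To see this, apply Eq.~(\ref{fk}) in the gauge centred at $s$, with the Bessel function $I_0(Kr)$ in place of $h_k$, and stop the diffusion at the rim. Put $\Upsilon=I_1/I_0$. Bessel's equation gives $\mathcal L[r\Upsilon(Kr)]=K$ and $\mathcal L[\Upsilon(Kr)e^{i\vartheta}]=0$. The first identity gives $\mathbb E\tau\le r_0/K$. The second, together with $1-1/x\le\Upsilon(x)\le1$ \cite{Amos}, gives
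\[
\mathbb E\cos(\vartheta_\tau-\vartheta)=\Upsilon(Kr)/\Upsilon(Kr_0)\ge1-1/(Kr).
\]
The drift is radial, so $\int A\cdot dX$ is a martingale of variance at most $\Omega^2r_0^3/K$. Khasminskii's lemma gives $\mathbb Ee^{M\tau}-1\le2Mr_0/K$. The ratio $u$, rescaled to equal $Z$ on the rim, therefore satisfies
\[
|u(r,\vartheta)-Z(\vartheta)|\le2Mr_0/K+\Omega r_0\sqrt{r_0/K}+L\sqrt{2/(Kr)} .
\]
The right side is below $z_0$ when $r>8L^2/(z_0^2K)$, which proves the statement. The condition involves the shape of $\psi$ on the rim and needs no lower bound on the density.

In conclusion, a sufficiently deep lattice pins every vortex of the ground state in a fixed region to within $O(V_1^{-1/2})$ of a site, and the pinned vortices obey the Feynman rule up to an explicit boundary term. At the fillings treated here, the distinction between pinnable and unpinnable hidden vortices found at $V_1=100$ in Ref.~\cite{Mithun} does not survive at large depth. The result is a statement about the mean-field ground state. We have not estimated $V_*$, which may lie well above $100$ for narrow Gaussian peaks. The bounds on the filling are sufficient and are not claimed to be optimal. In particular, complete pinning for the square lattice at the filling $f\approx1.39$ of Ref.~\cite{Mithun} remains open.

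\end{document}
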